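\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Mb}{\overline M}
\newcommand{\Mt}{\widetilde M}
\newcommand{\pb}{\overline\varphi}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cor}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[te]{Remark}

\title{An elementary classification of compact Lorentzian $3$-manifolds\\ with a parallel lightlike field, and of their affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

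\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Boubel and Mounoud that list the compact Lorentzian $3$-manifolds with a parallel lightlike vector field and compute their affine groups modulo isometries. It uses no classification of Killing fields, of Riemannian flows or of flat manifolds. A few entries of the lists are corrected.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed Lorentzian $3$-manifold. Its isometry group $\Isom(g)$ lies in the group $\Aff(g)$ of diffeomorphisms that respect the Levi-Civita connection $D$. Boubel and Mounoud \cite{BM} answered two questions:\medskip

-- which $(M,g)$ carry a parallel lightlike vector field $X$?\medskip

-- when is $\Aff(g)$ larger than $\Isom(g)$, and what is the quotient?\medskip

\noindent The answers form two tables, and our aim is to reach them by elementary means.

The central fact is that the flow of $X$ is equicontinuous. In \cite{BM} it is read off from Zeghib's classification of the non equicontinuous Lorentzian Killing fields in dimension three \cite{Z}. The orbit closures then come from Carri\`ere's theory of Riemannian flows \cite{C1}. Flat metrics are treated separately, through Carri\`ere's completeness theorem \cite{C2} and the classification of flat Lorentzian $3$-manifolds (see \cite{FG}). Finally the affine maps are found by a discussion of their possible dynamics.

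Later work on equicontinuity concerns arbitrary dimension and uses heavier tools. Mehidi and Zeghib \cite{MZ} prove it when the leaves of $X^\perp$ are closed, and reduce the general problem to locally homogeneous spaces. Locally homogeneous plane waves are treated in \cite{HKMZ}, and locally symmetric spaces in \cite{A}. In another direction, Frances \cite{F} has classified the closed Lorentzian $3$-manifolds with non compact isometry group.\medskip

{\bf Our results.} We reprove both tables (Theorems \ref{th1} and \ref{th2}), and also the theorem of \cite{BM} on equivariant deformation to a flat metric (Theorem \ref{deform}). There are two main simplifications.

First, we construct an $X$-invariant frame directly. If the leaves of $X^\perp$ are closed, it comes from the vanishing of a cup product on a $2$-torus. If they are dense, it comes from joining each orbit of $X$ in the universal cover to its image under a suitable deck transformation by a geodesic. The construction is canonical, so it also controls the affine group, whether $g$ is flat or not.

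Second, when $X$ is periodic, a map of the orbit space lifts to an affine map exactly when an explicit $1$-form is closed and has prescribed periods modulo $\Z$. The second table thus reduces to two congruences.

The normal forms are those of \cite{BM}, and Sections \ref{nonclosed} and \ref{closed} condense the constructions given there. Some statements of \cite{BM} need small corrections. We prove the corrected ones, and Remark \ref{corrections} explains each change. The paper \cite{BM} also determines when two normal forms are isometric; this is not part of the three theorems and we do not repeat it.

Besides basic differential geometry, we use the following classical facts.\smallskip

-- A nowhere zero closed $1$-form on a closed manifold is a uniform limit of constant multiples of differentials of fibrations over the circle with connected fibres \cite{T}. On a $2$-torus, such a form has constant coefficients in suitable coordinates (see \cite{CC}; the return map of its kernel on a closed transversal is a rotation).\smallskip

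-- The diffeomorphisms preserving a frame field on a closed connected manifold form a compact Lie group \cite{MS}, which acts freely.\smallskip

-- Principal circle bundles over $\T^2$ are classified by their Euler number.\medskip

{\bf Plan.} Section \ref{reduction} reduces the second question to the first, and Section \ref{flow} builds the invariant frame. Sections \ref{nonclosed} and \ref{closed} give the normal forms. Section \ref{transfo} computes the affine groups and the deformations. Section \ref{tables} states the two classification theorems.\medskip

\noindent{\bf General notation.} Everything is smooth, and $M$ is closed, connected and of dimension $3$, with universal cover $\Mt$. Products of $1$-forms are symmetric, and $\Phi^t_V$ is the flow of $V$. A \emph{flat torus} is a quotient of Minkowski space by a lattice of translations. We call $(M,g)$ \emph{indecomposable} if $TM$ has no non trivial parallel orthogonal splitting.

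\section{Reduction to a parallel lightlike field}\label{reduction}

\begin{lem}\label{nil}
Let $M$ be orientable and let $\alpha$ be a nowhere zero closed $1$-form whose kernel has zero real Euler class. If the group of periods of $\alpha$ is not cyclic, then the commutator subgroup of $\pi_1(M)$ is cyclic and central.
\end{lem}

\begin{proof}
There is a fibration over the circle whose tangent plane field is close, hence isomorphic, to $\ker\alpha$. Its fibres are therefore tori, and $\pi_1(M)=\Z^2\rtimes_A\Z$ with $A\in\mathrm{SL}_2(\Z)$. Since $b_1(M)\geq2$, the matrix $A$ has the eigenvalue $1$, so $(A-I)^2=0$. The commutator subgroup $(A-I)\Z^2$ thus has rank at most one and is fixed by $A$.
\end{proof}

\begin{prop}\label{tricho}
Let $(M,g)$ be orientable and time-orientable, with $\Aff(g)\neq\Isom(g)$. Then $[\Aff(g):\Isom(g)]=2$, or a cover of $M$ of degree at most $2$ is a flat torus, or $(M,g)$ is indecomposable and has a parallel lightlike vector field.
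\end{prop}

\begin{proof}
The holonomy group lies in $\mathrm{SO}_0(2,1)\simeq\mathrm{PSL}_2(\R)$. If its order is at most $2$, a cover of degree at most $2$ has a parallel, hence commuting, frame, and is a flat torus. Otherwise it contains some $Q$ with $Q^2\neq I$, because the product of two distinct involutions of $\mathrm{PSL}_2(\R)$ has infinite order. Such a $Q$ has three distinct eigenvalues or is a single unipotent Jordan block. In both cases $-1$ is not an eigenvalue, the fixed vectors form a line $\R X$, and the $Q$-invariant quadratic forms are spanned by $g$ and $\alpha^2$, where $\alpha=g(X,\cdot)$. For $\varphi\in\Aff(g)$ the metric $\varphi^*g$ is parallel, so at the base point
\[\varphi^*g=ag+C\alpha^2 .\]
Both metrics have the same signature and total volume, so their relative determinant, a constant, is $1$. In particular $a=1$ if $C=0$ or if $X$ is lightlike. As some $\varphi$ is not isometric, $\alpha^2$ is holonomy invariant, and $X$ extends to a parallel field defined up to sign. If $X$ is lightlike, the time orientation fixes the sign, and $g$ is indecomposable because $Q$ is then a Jordan block.

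Suppose now $g(X,X)=\pm1$, and write $g=\pm\alpha^2+g_2$. By uniqueness $\varphi$ preserves $\R X$ and $X^\perp$, so $\varphi^*g_2=ag_2$ and $\varphi^*\alpha=\pm a^{-1}\alpha$. If $|a|=1$ for all $\varphi$, then $\varphi^*g$ takes at most two values and we are done. Assume $|a|\neq1$ for some $\varphi$. Passing if necessary to the double cover formed by the vectors $\pm X$, to which $\varphi$ lifts, we may suppose $X$ well defined.

The Ricci tensor is $Kg_2$ for a bounded function $K$ with $a\,K\circ\varphi=K$. Hence $K=0$ and $g$ is flat. The bundle $X^\perp$ is flat Riemannian or trivial, so its real Euler class vanishes. The periods of $\alpha$ form a nonzero group stable under multiplication by $a^{\pm1}$, so Lemma \ref{nil} applies.

On $\Mt$, the form $g_2$ is pulled back from a flat plane by a submersion, equivariant for an affine action of $\pi_1(M)$ on that plane. The linear parts of this action commute, so commutators act by translations. These translations are central, hence fixed by $Q$, hence zero. The action is therefore abelian, and it fixes the unique fixed point of an element with linear part $Q$. The radial vector field centred at this point lifts to $X^\perp$ and descends to $M$, where it has divergence $2$. This contradicts Stokes' theorem. (The last step is the usual argument on radiant affine manifolds, see \cite{FGH}.)
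\end{proof}

{\bf Until Section \ref{defsec}, $M$ is oriented, $X$ is a parallel lightlike field, $\alpha=g(X,\cdot)$, and $(M,g)$ is not a flat torus.} The non trivial elements of $\mathrm{SO}(2,1)$ fixing $X$ are Jordan blocks, so the last condition is equivalent to indecomposability. By the first paragraph of the proof above,
\begin{equation}\label{affine}
\varphi\in\Aff(g)\iff\varphi^*g=g+C(\varphi)\,\alpha^2\quad\text{for a constant }C(\varphi),
\end{equation}
and then $\varphi_*X=\eps X$ and $\varphi^*\alpha=\eps^{-1}\alpha$ for a constant $\eps$. Let $\Aff^+$ and $\Isom^+$ be the subgroups preserving $X$ and the orientation. We shall see that always $\eps=\pm1$. It follows that these subgroups have index at most $4$ and contain all squares, that $C$ is a homomorphism with kernel $\Isom(g)$, and that
\begin{equation}\label{sandwich}
C(\Aff^+)\subset C(\Aff(g))\subset\tfrac12\,C(\Aff^+).
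\end{equation}

We record two standard facts. A Killing field whose dual $1$-form is closed is parallel. And, for constant $\Lambda$,
\begin{equation}\label{ricci}
g=2\Lambda\,\dd x\dd z+L(z)^2\dd y^2+2\nu(z)\,\dd y\dd z+\mu(y,z)\,\dd z^2
\ \Longrightarrow\ \Ric=-\Big(\frac{L''}{L}+\frac{\partial_y^2\mu}{2L^2}\Big)\dd z^2 .
\end{equation}
In dimension three, $\Ric=0$ means that $g$ is flat.

\section{The flow of the parallel field}\label{flow}

Choose a direct frame $(X,Y,Z)$ with $Y$ unit and orthogonal to $X$ and $Z$, with $Z$ lightlike, and with $\alpha(Z)=1$. It is determined by $Y$, which may be replaced by any $Y+fX$. Put $\beta=g(Y,\cdot)$ and $\eta=g(Z,\cdot)$, so that $g=2\alpha\eta+\beta^2$. There is a $1$-form $\omega$ with $DY=\omega\otimes X$ and $DZ=-\omega\otimes Y$, whence
\begin{equation}\label{structure}
\dd\alpha=0,\qquad \dd\beta=\omega\wedge\alpha,\qquad \dd\eta=-\omega\wedge\beta,\qquad [X,Y]=\omega(X)X .
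\end{equation}
Replacing $Y$ by $Y+fX$ replaces $\omega$ by $\omega+\dd f$.

The coordinates of the next lemma exist on all compact pp-waves \cite{LS}. In dimension three the proof is brief.

\begin{lem}\label{cover}
There are global coordinates $\Mt\simeq\R^3$ in which $X=\partial_x$, $\beta\equiv\dd y$ modulo $\dd z$, and
\[g=2\,\dd x\dd z+\dd y^2+\mu(y,z)\,\dd z^2,\qquad |\partial_y^2\mu|\leq 2R^2\quad\text{for some }R>0 .\]
Each deck transformation reads
\begin{equation}\label{deck}
\gamma(x,y,z)=\big(x-b_\gamma'(z)y+a_\gamma(z),\ y+b_\gamma(z),\ z+p_\gamma\big),
\end{equation}
where $p_\gamma$ is the period of $\alpha$ on $\gamma$.
\end{lem}

\begin{proof}
Write $\alpha=\dd z$ on $\Mt$, with $z(o)=0$. The flow of $Z$ identifies $\Mt$ with $\R\times\{z=0\}$, so the levels of $z$ are connected and simply connected. On each of them $\beta$ is closed, hence has a primitive $y$, which we take to vanish on the $Z$-orbit of $o$. The same argument with the flow of $Y$ shows that the curves on which $y$ and $z$ are constant are connected and simply connected. They are thus non closed orbits of $X$, and $(x,y,z)\mapsto\Phi_X^x\Phi_Y^y\Phi_Z^z(o)$ is a diffeomorphism.

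In these coordinates $g=2\,\dd x\dd z+\dd y^2+2\nu\,\dd y\dd z+\mu\,\dd z^2$, with $\nu$ and $\mu$ independent of $x$. Replacing $x$ by $x+\int_0^y\nu\,\dd y$ removes $\nu$. By \eqref{ricci}, $\partial_y^2\mu$ descends to $M$ and is bounded. A deck transformation preserves $\partial_x$, $\dd z$, and $\dd y$ modulo $\dd z$; the vanishing of the $\dd y\dd z$ term of $\gamma^*g$ then gives \eqref{deck}.
\end{proof}

Let $\Pi$ be the $(y,z)$-plane, that is, the space of orbits of $X$ in $\Mt$.

\begin{lem}\label{shoot}
Let $\gamma$ be a deck transformation with $0<p_\gamma<\pi/R$. There is a $1$-form $\beta_\gamma=\dd y-f\,\dd z$ on $\Pi$ which is invariant under every lift of an element of $\Aff^+$ that commutes with $\gamma$ on $\Pi$.
\end{lem}

\begin{proof}
The geodesics not orthogonal to $X$ are affinely parametrized by $z$. Their projections to $\Pi$ are exactly the graphs of the solutions of
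\[y''=\tfrac12\,\partial_y\mu(y,z).\]
These solutions are global, as the right hand side is uniformly Lipschitz in $y$. Consider those through $m=(y_0,z_0)$. Their derivative $J$ with respect to the initial slope satisfies $J''=\frac12(\partial_y^2\mu)J$, $J(z_0)=0$ and $J'(z_0)=1$. By Sturm comparison,
\[J(z_0+p_\gamma)\geq R^{-1}\sin(Rp_\gamma)>0 .\]
Hence $y'(z_0)\mapsto y(z_0+p_\gamma)$ is a diffeomorphism of $\R$, and exactly one of the graphs joins $m$ to $\gamma m$. Its slope $f(m)$ at $m$ is smooth in $m$ by the implicit function theorem.

A lift as in the statement permutes the graphs and commutes with $\gamma$, so it preserves $\ker\beta_\gamma$. It also preserves $\dd y$ modulo $\dd z$, by \eqref{affine}. Hence it preserves $\beta_\gamma$.
\end{proof}

Turning a central deck transformation into an invariant field is a familiar device in nonpositive curvature (see \cite{LY}). Here the smallness of $p_\gamma$ replaces the sign of the curvature.

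\begin{prop}\label{frame}
The frame $(X,Y,Z)$ can be chosen invariant under the flow of $X$. The closure of this flow is a torus $T$ of isometries, which acts freely and has dimension $1$ or $2$.
\end{prop}

\begin{proof}
As $X$ is Killing, the first claim only requires $[X,Y]=0$.

\emph{Suppose that the periods of $\alpha$ form a cyclic group.} The leaves of $\ker\alpha$ are then the fibres of a fibration over the circle, and they are tori since they are parallelizable. By \eqref{structure}, $\dd\omega\wedge\alpha=0$. So on each leaf $\beta$ and $\omega$ are closed and $\omega\wedge\beta$ is exact. Moreover $[\beta]\neq0$, since $\beta$ has no zero. On each leaf, therefore, $\omega=\lambda\beta-\dd f$ for a unique constant $\lambda$ and a unique function $f$ with $\int f\,\beta\wedge\eta=0$. Both are obtained by integration and depend smoothly on the leaf. After replacing $Y$ by $Y+fX$ we have $\omega(X)=0$.

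\emph{Suppose that the periods are dense.} Since $\ker\alpha$ has the section $X$, Lemma \ref{nil} shows that the commutator subgroup of $\pi_1(M)$ is generated by a central element $\gamma_0$, possibly trivial. We have $p_{\gamma_0}=0$. By centrality and \eqref{deck}, the function $b=b_{\gamma_0}$ is invariant under translation by every period, so it is constant.

If $b=0$, then $\pi_1(M)$ acts on $\Pi$ through an abelian group. Choose $\gamma$ with $0<p_\gamma<\pi/R$. Deck transformations are lifts of the identity, so by Lemma \ref{shoot} the form $\beta_\gamma$ descends to $M$. We take for $Y$ its dual field $\partial_y-f\partial_x$.

If $b\neq0$, consider the displacement field $m\mapsto\gamma_0(m)-m=a_{\gamma_0}(z)\partial_x+b\,\partial_y$. Deck transformations commute with $\gamma_0$ and map the planes $z=\mathrm{const}$ affinely to each other, so they preserve this field. We take for $Y$ its quotient by $b$.

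The flow of $X$ now lies in the compact group of automorphisms of the frame, which acts freely by isometries. Its closure is a torus $T$. If $\dim T=3$, then $(M,g)$ is a flat torus, which was excluded.
\end{proof}

\section{Parallel fields with non closed orbits}\label{nonclosed}

\begin{prop}\label{ab}
If $\dim T=2$, then $(M,g)$ is the quotient of $\R^3$ by a lattice of translations, of one of the following types:
\begin{itemize}
\item[\rm(a)] $g=2\Lambda\,\dd x\dd z+L(z)^2\dd y^2$, with lattice spanned by $(1,\tau,0)$, $(0,1,0)$, $(r_1,r_2,1)$;
\item[\rm(b)] $g=2\Lambda\,\dd x\dd z+L^2\dd y^2+\mu(y)\dd z^2$, with lattice spanned by $(1,0,\tau)$, $(0,0,1)$, $(r_1,1,r_2)$.
\end{itemize}
Here $\tau\notin\Q$, and the functions $L(z)$ and $\mu(y)$ are $1$-periodic and not constant. Moreover $\Aff(g)=\Isom(g)$ is compact, and $\Isom^+$ consists of the translations preserving $L$, respectively $\mu$.
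\end{prop}

\begin{proof}
After rescaling $X$, the kernel of the exponential map of $T$ has a basis $(X+\tau K,K)$ with $\tau\notin\Q$. The function $\alpha(K)$ is constant, because $\alpha$ is closed and $T$-invariant. We may assume $\alpha(K)\geq0$.

If $\alpha(K)=0$, then $K$ is spacelike; let $W$ be lightlike and orthogonal to $K$, with $\alpha(W)$ a constant $\Lambda>0$. If $\alpha(K)=\Lambda>0$, let $W$ be orthogonal to $X$ and $K$, of constant length $L$. In both cases $W$ is $T$-invariant and transverse to the orbits. We choose the constant so that its projection to the circle $M/T$ has period $1$. The commuting frame $(X,K,W)$, respectively $(X,W,K)$, then gives (a), respectively (b). The coefficients are not all constant since $M$ is not a flat torus.

By \eqref{ricci}, $\Ric=r\alpha^2$ with $r\not\equiv0$. An affine map $\varphi$ satisfies $r\circ\varphi=\eps^2r$, so $\eps=\pm1$. Now let $\varphi\in\Aff^+$ and $C=C(\varphi)$. This map commutes with the flow of $X$, hence with $T$, so it preserves $K$. In type (b), evaluating \eqref{affine} on $K$ gives $\mu\circ\varphi=\mu+C\Lambda^2$. Thus $C=0$, and $\varphi$ preserves $W$. In type (a), \eqref{affine} gives $\varphi_*W=W+\frac12C\Lambda X$. So $\varphi$ lifts to an affine map of $\R^3$. Its linear part preserves the lattice, which therefore contains $\frac12C\Lambda X$. As $\tau\notin\Q$, again $C=0$. In both types $\varphi$ is an isometric translation, and we conclude by \eqref{sandwich}.
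\end{proof}

\section{Parallel fields with closed orbits}\label{closed}

Let $\dim T=1$, and scale $X$ so that its least period is $1$. Then $\eps=\pm1$ for every affine map. The invariant forms $\alpha$ and $\beta$ descend to a coframe on $\Mb=M/T$, which is therefore a torus. Choose coordinates $(y,z)\in\R^2/\Z^2$ on it with
\[\alpha=\Lambda\zeta,\qquad \zeta=\dd z-\theta\,\dd y,\qquad\Lambda>0 .\]
We may assume that either $\theta\notin\Q$, which we call \emph{type} (c), or $\theta=0$, which we call \emph{type} (d).

Up to changing the sign of $y$, the principal bundle $M\to\Mb$ is $\R^3/\Gamma_n$ for some integer $n\geq0$, with $X=\partial_x$. Here $\Gamma_n$ is generated by the unit translations $\tau_x$, $\tau_y$ in $x$ and $y$, and by $\tau_z(x,y,z)=(x+ny,y,z+1)$. The form and the field
\[\xi=\dd x-nz\,\dd y,\qquad V=\partial_y+nz\,\partial_x+\theta\,\partial_z\]
are defined on $M$, and $(\xi,\dd y,\zeta)$ is dual to $(\partial_x,V,\partial_z)$. The tensor $g-2\alpha\xi$ descends to $\Mb$, so
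\begin{equation}\label{normal}
g=2\Lambda\,\xi\zeta+L^2\dd y^2+2\nu\,\dd y\,\zeta+\mu\,\zeta^2=2\zeta(\Lambda\xi+\delta)+L^2\dd y^2,
\end{equation}
where $L>0$, $\nu$ and $\mu$ are functions on $\Mb$, and $\delta=\nu\,\dd y+\frac12\mu\,\zeta$. Three operations preserve this form, together with $n$, $\theta$ and $\Lambda$.\medskip

\noindent{\bf(M1)} If $f$ is a function on $\Mb$ with $1+Vf>0$, then $(y+f,z+\theta f)$ is a local diffeomorphism homotopic to the identity. It is thus a new coordinate system, with which we can start again.\smallskip

\noindent{\bf(M2)} A \emph{gauge transformation} $x\mapsto x+f$, with $f:\Mb\to\R/\Z$, adds $\dd f$ to $\xi$, hence $\Lambda\,\dd f$ to $\delta$. The form $\dd f$ can be any closed form with integral periods.\smallskip

\noindent{\bf(M3)} The map $F_{s,t}(x,y,z)=(x+nsz,y+s,z+t)$ lifts the translation by $(s,t)$. It adds $n(s\,\dd z-t\,\dd y)$ to $\xi$.\medskip

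More generally, if $h(z+1)=h(z)+\ell$ with $\ell\in\Z$, put
\[F_{h,t}(x,y,z)=\big(x+nzh(z)-\tfrac12n\ell z(z-1),\ y+h(z),\ z+t\big).\]
This map commutes with $\tau_x$ and $\tau_y$, and $F_{h,t}\tau_z=\tau_z\tau_y^\ell F_{h,t}$. So it acts on $M$, and
\begin{equation}\label{F}
F_{h,t}^*\xi-\xi=n\big(h-\ell(z-\tfrac12)\big)\dd z-nt(\dd y+h'\dd z).
\end{equation}

\begin{prop}\label{special}
If $\theta$ is Diophantine, we can make $L$ and $\nu=k$ constant in \eqref{normal}. If $\theta=0$, we can make $L$ depend only on $z$, and make $\nu=k$ and $\int_0^1\mu\,\dd y$ constant. In both cases we can require $k\in[0,\Lambda)$ and $\iint\mu\,\dd y\,\dd z\in[0,2\Lambda)$, and that both vanish if $n\neq0$.
\end{prop}

\begin{proof}
That $\theta$ is Diophantine means that $|p+q\theta|^{-1}$ grows at most polynomially in $(p,q)\in\Z^2\smallsetminus\{0\}$. By Fourier series, every function of mean zero on $\Mb$ is then of the form $Vf$. So (M1), with $1+Vf$ proportional to $L$, makes $L$ constant. Then (M2) makes $\nu$ constant.

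Let $\theta=0$. By (M1), make $y$ proportional to arc length on each circle $z=\mathrm{const}$; then $L=L(z)$. Pulling back by $F_{h,0}$ with $h$ periodic adds $L^2h'$ to $N(z)=\int_0^1\nu\,\dd y$. Take $h'=(k-N)/L^2$, where the constant $k$ is chosen to give this function mean zero. Now $\nu-k=-\Lambda\,\partial_yf$ for a function $f$ on $\Mb$, so (M2) gives $\nu=k$. Applying (M2) with a function of $z$ makes $\int_0^1\mu\,\dd y$ constant.

Finally, (M2) with $f=py+qz$ adds $2\Lambda q$ to $\mu$ and $\Lambda(p+q\theta)$ to $k$, for any $(p,q)\in\Z^2$. If $n\neq0$, (M3) adds arbitrary constants to them.
\end{proof}

Metrics of type (d) will always be written in this form.

\begin{lem}\label{flat}
A metric \eqref{normal} is flat if and only if it can be written with $L$, $\nu$, $\mu$ constant. For $n=0$ it is then a flat torus.
\end{lem}

\begin{proof}
If the coefficients are constant, apply \eqref{ricci} in the coordinates $(x-\frac12n\theta y^2,\,y,\,z-\theta y)$. Conversely, let $g$ be flat and use an invariant frame. Then $\omega$ is a closed form on $\Mb$, and $\omega\wedge\alpha=\dd\beta$ is exact there. So we can change $Y$ to get $\omega=\lambda\alpha$ with $\lambda$ constant. Now $\dd\beta=0$, and we can choose $(y,z)$ so that $\alpha$ and $\beta$ have constant coefficients. The exact form $\dd(\eta-\xi)$ on $\Mb$ has constant coefficients, so it vanishes. Hence (M2) makes the coefficients of $\eta-\xi$ constant too.
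\end{proof}

\section{The affine transformations}\label{transfo}

We keep the setting of Section \ref{closed}. An affine map $\varphi$ induces a map $\pb$ of $\Mb$. We rescale the homomorphism $C$ by writing
\[\varphi^*g=g+2\Lambda\,c(\varphi)\,\zeta^2 .\]
The elements of $\Isom^+$ that induce translations of $\Mb$ are the diffeomorphisms preserving $L$ and the coframe $(\Lambda\xi+\delta,\dd y,\dd z)$. They form a compact group $\mathcal K$.

\subsection{Irrational slope}

\begin{prop}\label{irr}
Let $g$ be of type {\rm(c)}. In suitable coordinates \eqref{normal}, and in all those where $L$ is constant, $\Aff^+$ acts on $\Mb$ by translations. In particular $\Isom(g)$ is compact.

We have $\Aff(g)\neq\Isom(g)$ if and only if $n\neq0$ and $g$ can be written
\begin{equation}\label{three}
g=2\Lambda\,\xi\zeta+L^2\dd y^2+\mu(y)\,\zeta^2\qquad\text{with $L$ constant.}
\end{equation}
In that case $\Aff(g)=\Aff^+$. Its image under $c$ is $\R$ if $\mu$ is constant, and $\Z+\frac nP\Z$ if $\mu$ has least period $1/P$.
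\end{prop}

\begin{proof}
The period map of $\zeta$ is injective on $\pi_1(\Mb)$, so a diffeomorphism preserving $\zeta$ acts trivially on $\pi_1(\Mb)$. Hence the lifts of elements of $\Aff^+$ commute with all deck transformations on $\Pi$, the universal cover of $\Mb$. Lemma \ref{shoot} then gives an $\Aff^+$-invariant coframe $(\alpha,\beta_\gamma)$ on $\Mb$. Average $\dd y$ over the compact group of automorphisms of this coframe. The result is cohomologous to $\dd y$ and positive on $V$, so by (M1) we may take it as the new $\dd y$. Now $\Aff^+$ preserves $\dd y$ and $\zeta$, so it acts by translations. If $L$ is constant no change is needed, because $\pb^*\dd y-\dd y$ is exact and vanishes along the dense leaves of $\ker\zeta$.

Let $v=(s,t)\in\T^2$ be a translation. Its lifts $\varphi$ preserving $X$ are the products of $F_{s,t}$ with gauge transformations. So $\rho=\varphi^*\xi-\xi$ ranges over all closed forms with periods $(-nt,ns)$ modulo $\Z^2$. The equation $\varphi^*g=g+2\Lambda c\,\zeta^2$ reads
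\[v^*L=L,\qquad v^*\delta-\delta=\Lambda(c\,\zeta-\rho).\]
The coefficients of $v^*\delta-\delta$ have mean zero, so this form is exact as soon as it is closed. Therefore, if $S\subset\T^2$ is the closed group of translations preserving $L$ and $\dd\delta$,
\begin{equation}\label{image}
c(\Aff^+)=\{c\in\R:\ (c,c\theta)\bmod\Z^2\ \text{ lies in }nS\}.
\end{equation}
For the metrics \eqref{three}, $S$ is $\T^2$ or $(\frac1P\Z/\Z)\times\R/\Z$, which gives the stated images.

Conversely, let $\Aff(g)\neq\Isom(g)$. By \eqref{sandwich}, \eqref{image} and the irrationality of $\theta$, the group $nS$ is infinite. So $n\neq0$ and $S$ contains a circle. Write $g=2\alpha\eta+\beta^2$ with $\beta=L\,\dd y$ and $\eta=\xi+\delta/\Lambda$. The circle preserves the forms $\alpha$, $\beta$ and $\dd\eta$ on $\Mb$. After a linear change of coordinates it acts by translation in $z$. Then $L=L(y)$, and (M1) with a function of $y$ makes $L$ constant. In the new coordinates $\dd(\eta-\xi)$ is independent of $z$, so $\eta-\xi$ differs from its average in $z$ by an exact form, which (M2) removes. Now $\nu$ and $\mu$ depend only on $y$. By (M2) with a function of $y$, followed by (M3), we get $\nu=0$.

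Finally, an affine map acts on $\pi_1(\Mb)$ as $\eps I$, so it preserves the orientation of $\Mb$. If $n\neq0$ it must then preserve the orientation of the fibres, and it lies in $\Aff^+$.
\end{proof}

\subsection{Rational slope}

For $g$ of type (d), put $\LL=\big(\int_0^1L^{-2}\big)^{-1}$ and $H(z)=\LL\int_0^zL^{-2}$, so that $H(z+1)=H(z)+1$.

\begin{prop}\label{rat}
Every affine map induces on $\Mb$ a map of the form
\begin{equation}\label{phibar}
\pb(y,z)=\big(\eps'(y+h(z)),\ \eps(z+t)\big),\qquad h=\ell H+s,
\end{equation}
with $\ell\in\Z$, $s,t\in\R$, $\eps,\eps'=\pm1$, and $\eps'=1$ if $n\neq0$. Put $e=\eps\eps'$. Such a map has an affine lift $\varphi$ with $c(\varphi)=c$ if and only if it preserves $L$ and $\mu$ and
\begin{equation}\label{congr}
\frac{(1-e)k-\ell\LL}{\Lambda}\equiv-nt,\qquad
c-\frac{2ek\ell+\ell^2\LL}{2\Lambda}\equiv n\int_0^1h-n\ell t\qquad \pmod{\Z}.
\end{equation}
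This lift is unique up to the flow of $X$. It lies in $\Aff^+$ exactly when $\eps=\eps'=1$.
\end{prop}

\begin{proof}
If $\varphi$ is affine, $\pb$ multiplies $\dd z$ by $\eps$ and maps the circles $z=\mathrm{const}$ isometrically to each other for $L^2\dd y^2$. So it preserves $L$ and has the form \eqref{phibar} for some function $h$ with $h(z+1)=h(z)+\ell$. The form $\rho=\eps\varphi^*\xi-\xi$ descends to $\Mb$, and $\dd\rho=(\eps'-1)n\,\dd y\wedge\dd z$. By Stokes' theorem $\eps'=1$ if $n\neq0$.

Take now any map $\pb$ with these properties. Its lifts $\varphi$ with $\varphi_*X=\eps X$ are the products of $\iota\circ F_{h,t}$ with gauge transformations, where $\iota(x,y,z)=(\eps x,\eps'y,\eps z)$. By \eqref{F}, $\rho$ ranges over all closed forms whose periods are congruent to the right hand sides of \eqref{congr}, and it determines $\varphi$ up to the flow of $X$. The equation $\varphi^*g=g+2\Lambda c\,\dd z^2$ reads
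\begin{equation}\label{rho}
\Lambda\rho=\big((1-e)k-L^2h'\big)\dd y+\Big(\Lambda c-ekh'-\tfrac12L^2h'^2-\tfrac12(\mu\circ\pb-\mu)\Big)\dd z .
\end{equation}
The right hand side is closed if and only if $2(L^2h')'=\partial_y(\mu\circ\pb-\mu)$. Integrating in $y$, we see that both sides of this equation must vanish. This means $h=\ell H+s$ and, as $\int_0^1\mu\,\dd y$ is constant, $\mu\circ\pb=\mu$. The periods of the form $\rho$ defined by \eqref{rho} are then the left hand sides of \eqref{congr}.
\end{proof}

The integer $\ell$ defines a homomorphism $\Aff^+\to\Z$, and its kernel in $\Isom^+$ is $\mathcal K$. So $\Isom^+$ is $\mathcal K$ or $\Z\ltimes\mathcal K$, and it is non compact exactly when it contains an element with $\ell\neq0$.

\begin{cor}\label{cases}
Let $g$ be of type {\rm(d)}.
\begin{enumerate}
\item If $\mu$ is not constant, then $\ell=0$ on $\Aff^+$ and $\Isom(g)$ is compact. For $n=0$ we have $c(\Aff^+)=\Z$. For $n\neq0$ we have $c(\Aff^+)=\Z+\frac nP\Z$, where $P$ is the largest integer such that $(L,\mu)$ has a period $(\frac1P,\frac{P'}n)$ with $P'\in\Z$.
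\item If $\mu$ is constant and $n\neq0$, then $c(\Aff^+)=\R$. The group $\Isom(g)$ is non compact if and only if $\LL\in\Lambda\Q$ or $L$ is constant.
\item Let $\mu$ be constant and $n=0$. If $\LL\notin\Lambda\Q$, then $c(\Aff^+)=\Z$. If $\LL/\Lambda=p/q$ in lowest terms, then $c(\Aff^+)=\Z+\kappa\Z$ with $\kappa=qk/\Lambda+pq/2$. The group $\Isom(g)$ is non compact if and only if $\LL$ and $k$ both lie in $\Lambda\Q$.
\end{enumerate}
\end{cor}

\begin{proof}
We use \eqref{congr} with $\eps=\eps'=1$.

1. Here $\partial_y\mu\not\equiv0$, by the normalization of $\mu$. Differentiating $\mu\circ\pb=\mu$ in $z$ gives $|\ell|\max|H'\partial_y\mu|\leq2\max|\partial_z\mu|$. So the homomorphism $\ell$ is bounded, hence zero. The congruences become $nt\equiv0$ and $c\equiv ns$. For $n\neq0$, the periods $(s,t)$ of $(L,\mu)$ with $nt\equiv0$ form a finite subgroup of $\T^2$, in which $s$ ranges over $\frac1P\Z/\Z$.

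2. The parameter $s$ is free, so the second congruence can be met for every $c$. The first asks for a period $t$ of $L$ with $nt\equiv\ell\LL/\Lambda$. For $\ell=0$ take $t=0$. A non constant $L$ has only rational periods, so some $\ell\neq0$ is possible exactly in the stated cases.

3. The first congruence says $\ell\LL/\Lambda\in\Z$. It forces $\ell=0$ if $\LL\notin\Lambda\Q$, and otherwise $\ell=mq$ with $m\in\Z$. The second then says $c\equiv0$, respectively $c\equiv mqk/\Lambda+m^2pq/2\equiv m\kappa$.
\end{proof}

\subsection{Deformation to a flat metric}\label{defsec}

\begin{te}\label{deform}
Let $(M,g)$ be orientable and time-orientable with $[\Aff(g):\Isom(g)]>2$, and let $\varphi\in\Aff(g)$. There is a smooth path $(g_u)_{0\leq u\leq1}$ of Lorentzian metrics from $g$ to a flat metric such that, for every $u$, the map $\varphi$ is affine for $g_u$, and is isometric for $g_u$ if and only if it is so for $g$.

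Suppose moreover that $g$ is not flat, that $M$ is not a torus, and that some affine map is not equicontinuous on $\Mb$. Such metrics exist, and for them no flat Lorentzian metric $g'$ satisfies $\Aff(g)\subset\Aff(g')$.
\end{te}

\begin{proof}
We may assume that $g$ is not flat. By Propositions \ref{tricho}, \ref{ab} and \ref{irr}, it is of the form \eqref{three} or of type (d). Put $c=c(\varphi)$. There are three cases.\smallskip

-- For \eqref{three}, $\varphi$ preserves $\mu\,\zeta^2$. Take $g_u=g-u\mu\,\zeta^2$.\smallskip

-- In type (d) with $\ell=0$ or $e=-1$, the form $b=\dd y+\frac\ell2\,\dd H$ satisfies $\varphi^*b=\eps'b$. Take $g_u=g+u\big((1-L^2)b^2-\mu\,\dd z^2\big)$.\smallskip

-- In type (d) with $\ell\neq0$ and $e=1$, the function $\mu$ is constant, by Corollary \ref{cases} applied to $\varphi^2$. Here $\varphi^*(\dd y\dd z)=\dd y\dd z+\ell H'\dd z^2$. With $w=L^{-2u}$, take
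\[g_u=w\,g+\frac{2\Lambda c\,(w^2-w)}{\ell H'}\,\dd y\dd z .\]
(For $c=0$ this is a conformal change; compare the conformally flat examples of \cite{F}.)\smallskip

Set $w=1$ in the first two cases. Then in all cases $\varphi^*g_u=g_u+2\Lambda c\,(w\zeta)^2$. The form $\Lambda w\zeta$ is closed and $g_u$-dual to the Killing field $X$, so it is parallel. Thus $\varphi$ is affine for $g_u$, and isometric exactly when $c=0$. In the first case $g_1$ is flat by Lemma \ref{flat}. In the other two its coefficients depend only on $z$, and that of $\dd y^2$ is $1$. So it is flat by \eqref{ricci}, after reparametrizing $z$.

Under the additional hypotheses, $g$ is of type (d) with $n\neq0$, $k=\mu=0$ and $L$ not constant, and some $\varphi\in\Aff^+$ has $\ell\neq0$. By Corollary \ref{cases} this occurs whenever $\LL\in\Lambda\Q$, with any value of $c(\varphi)$. Taking a power, we may assume $t=0$. The flows of $X$ and $V$ are affine and act transitively on each torus $z=\mathrm{const}$. Composing $\varphi$ with them, we see from \eqref{rho} that every point is fixed by an affine map whose differential is a single Jordan block. So $\R X$ and $\ker\dd z$ are the only $\Aff(g)$-invariant line and plane fields.

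Let $\Aff(g)\subset\Aff(g')$. No non trivial power of $\sigma(x,y,z)=(x+z,y,z)$ preserves $g'$, since its differential at a point with $z=0$ is a transvection. Some power of $\sigma$ lifts to the time-orientation cover of $g'$, and no finite cover of $M$ is a torus. By Proposition \ref{tricho} applied to that cover, $g'$ has a unique parallel line field, and it is lightlike. This line field must be $\R X$, so $g'$ is time-orientable. Its parallel field has closed orbits, hence is preserved by the affine flow of $X$, hence is a constant multiple of $X$. Its orthogonal is $\ker\dd z$. Therefore
\[g'=2\Lambda_1(z)\,\xi\,\dd z+L_1^2\,\dd y^2+2\nu_1\,\dd y\dd z+\mu_1\,\dd z^2,\]
and each element of $\Aff(g)$ changes $g'$ by a constant multiple of $\Lambda_1^2\,\dd z^2$. For the flow of $V$, this shows that $L_1$ and $\nu_1$ depend only on $z$. For $\sigma$, it shows that $\Lambda_1$ is constant. For $\varphi$, the $\dd y\dd z$ term gives $L_1^2H'=\Lambda_1\LL/\Lambda$, so $L_1$ is proportional to $L$ and is not constant. Averaging \eqref{ricci} in $y$ shows that $g'$ is not flat.
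\end{proof}

\section{The two classification theorems}\label{tables}

Recall that $\Gamma_n$ is generated by the unit translations in $x$ and $y$ and by $(x,y,z)\mapsto(x+ny,y,z+1)$, and that $\xi=\dd x-nz\,\dd y$, $\zeta=\dd z-\theta\,\dd y$ and $V=\partial_y+nz\,\partial_x+\theta\,\partial_z$. All functions are $1$-periodic in each variable, and $L,\Lambda>0$. We have $\LL=(\int_0^1L^{-2})^{-1}$ and $H(z)=\LL\int_0^zL^{-2}$. In type (d), the numbers $P$, $P'$, $p$, $q$, $\kappa$ are those of Corollary \ref{cases}. Table \ref{t2} uses the following maps, whose values of $c$ are checked by substitution:
\begin{align*}
\sigma(x,y,z)&=(x+z,\ y,\ z),& c&=1,\\
\sigma_\theta(x,y,z)&=(x+z,\ y,\ z+\theta/n),& c&=1,\\
\psi(x,y,z)&=(x+P'y+nz/P,\ y+1/P,\ z+P'/n),& c&=n/P,\\
\chi(x,y,z)&=\big(x-py+\kappa(z-H(z)),\ y+qH(z),\ z\big),& c&=\kappa,
\end{align*}
and $\Phi_V^s$, for which $c=ns$.

\begin{table}[ht]
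\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{4.1cm}|p{2.6cm}|p{6.6cm}|}
\hline
&Orbits of $X$, leaves of $X^\perp$&$M$&$g$\\
\hline\hline
(a)&Orbits dense in $2$-tori, which are the leaves&Torus of Proposition \ref{ab}(a)&$2\Lambda\,\dd x\dd z+L(z)^2\dd y^2$\\
\hline
(b)&Orbits dense in $2$-tori transverse to the leaves&Torus of Proposition \ref{ab}(b)&$2\Lambda\,\dd x\dd z+L^2\dd y^2+\mu(y)\,\dd z^2$\\
\hline
(c)&Closed orbits; the leaves are cylinders&$\R^3/\Gamma_n$&$2\Lambda\,\xi\zeta+L^2\dd y^2+2\nu\,\dd y\,\zeta+\mu\,\zeta^2$, with $\theta\notin\Q$ and $L,\nu,\mu$ functions of $(y,z)$. For Diophantine $\theta$, $L$ and $\nu=k$ are constant.\\
\hline
(d)&Closed orbits; the leaves are tori&$\R^3/\Gamma_n$&$2\Lambda\,\xi\,\dd z+L(z)^2\dd y^2+2k\,\dd y\dd z+\mu(y,z)\,\dd z^2$, with $\int_0^1\mu\,\dd y$ constant.\\
\hline
\end{tabular}
\caption{The metrics, with $X=\partial_x$. Where $k$ appears, it lies in $[0,\Lambda)$ and the mean of $\mu$ lies in $[0,2\Lambda)$; both vanish if $n\neq0$.}\label{t1}
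\end{table}

\begin{te}\label{th1}
The closed orientable indecomposable Lorentzian $3$-manifolds with a parallel lightlike vector field are, up to isometry, those of Table \ref{t1}, the flat metrics on tori being excluded. The group $\Isom(g)$ is non compact exactly when $g$ is of type {\rm(d)}, $\mu$ is constant, and either $\LL,k\in\Lambda\Q$, or $n\neq0$ and $L$ is constant.

In types {\rm(a)} and {\rm(b)}, $\Isom^+$ is the group of translations preserving $g$. In types {\rm(c)} and {\rm(d)} it is $\mathcal K$ or $\Z\ltimes\mathcal K$, where $\mathcal K$ is its largest compact subgroup and acts on $\Mb$ by translations in suitable coordinates.
\end{te}

\begin{proof}
The list comes from Propositions \ref{frame}, \ref{ab} and \ref{special} and from \eqref{normal}. Conversely, for each listed metric $\partial_x$ is a lightlike Killing field with closed dual form, so it is parallel. Such a metric is indecomposable unless it gives a flat torus. By \eqref{ricci} and Lemma \ref{flat}, this happens exactly when $g$ is flat and $M$ is a torus. The isometry groups are given by Propositions \ref{ab} and \ref{irr} and Corollary \ref{cases}.
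\end{proof}

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{7.6cm}|c|c|c|}
\hline
&Metric&$G$&$c(\Aff^+)$&Generators\\
\hline\hline
(1)&Types (a) and (b)&$0$&&\\
(2)&Type (c), outside (3) and (8)&$0$&$0$&\\
\hline
(3)&Type (c), $n\neq0$, form \eqref{three}, $\mu$ of least period $1/P$&$\Z$&$\Z+\frac nP\Z$&$\sigma_\theta,\ \Phi_V^{1/P}$\\
(4)&Type (d), outside (5), (6), (7) and (9)&$\Z$&$\Z$&$\sigma$\\
(5)&Type (d), $n\neq0$, $\mu$ not constant, $P>1$&$\Z$&$\Z+\frac nP\Z$&$\sigma,\ \psi$\\
(6)&Type (d), $n=0$, $\mu$ constant, $\LL\in\Lambda\Q$, $k\in\Lambda\Q$&$\Z$&$\Z+\kappa\Z$&$\sigma,\ \chi$\\
\hline
(7)&Type (d), $n=0$, $\mu$ constant, $\LL\in\Lambda\Q$, $k\notin\Lambda\Q$&$\Z^2$&$\Z+\kappa\Z$&$\sigma,\ \chi$\\
\hline
(8)&Type (c), $n\neq0$, flat: form \eqref{three}, $\mu$ constant&$\R$&$\R$&$(\Phi_V^s)_{s\in\R}$\\
(9)&Type (d), $n\neq0$, $\mu=0$&$\R$&$\R$&$(\Phi_V^s)_{s\in\R}$\\
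\hline
\end{tabular}
\caption{The group $G=\Aff(g)/\Isom(g)$, and generators of $\Aff^+/\Isom^+$. In (3), (5) and (6), B\'ezout's identity combines the two generators into one.}\label{t2}
\end{table}

\begin{te}\label{th2}
Let $(M,g)$ be a closed, orientable and time-orientable Lorentzian $3$-manifold for which $G=\Aff(g)/\Isom(g)$ is not trivial. Then one of the following holds:\smallskip

-- $G\simeq\Z/2\Z$;\smallskip

-- $(M,g)$ is a flat torus, with $G$ the coset space $\mathrm{GL}_3(\Z)/(\mathrm{GL}_3(\Z)\cap\mathrm O(g))$, or is doubly covered by a flat torus;\smallskip

-- $(M,g)$ is one of the manifolds of Theorem \ref{th1}.\smallskip

\noindent For the manifolds of Theorem \ref{th1}, $G$ is given by Table \ref{t2}. The listed maps generate $\Aff^+/\Isom^+$. They generate $G$ itself, except possibly in cases {\rm(4)--(7)}, where the remaining classes are the solutions of Proposition \ref{rat} with $(\eps,\eps')\neq(1,1)$.
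\end{te}

\begin{proof}
The alternative is Proposition \ref{tricho}, and the affine group of a flat torus is $\mathrm{GL}_3(\Z)\ltimes\T^3$. Propositions \ref{ab} and \ref{irr} and Corollary \ref{cases} give $\Aff^+/\Isom^+$. By \eqref{sandwich}, $G$ is isomorphic to this group, and equal to it when it is $0$ or $\R$. In case (3), $\Aff(g)=\Aff^+$.
\end{proof}

\begin{rem}\label{corrections}
These statements differ from those of \cite{BM} (version of November 2014) in five places. The cases are labelled as they are there.
\begin{enumerate}
\item \emph{Quotients of flat tori} must be allowed in Theorem \ref{th2}, as they are in the reduction step of \cite{BM}. The quotient of $(\T^2\times\R,\ |\dd m|^2-\dd t^2)$ by $(m,t)\mapsto(-m,t+1)$ is orientable, time-orientable and decomposable, and is not a torus. The affine action of $\mathrm{GL}_2(\Z)$ makes $G$ infinite.

\item \emph{Signs.} The descriptions by translations and the generators hold for $\Isom^+$ and $\Aff^+$, but not always for the full groups. In type (a) with $L$ even, $-\mathrm{Id}$ is an isometry. In type (d), take $n=1$, $L=1$ and $\mu=\cos2\pi y\,\sin2\pi z$. This is case (4), yet $(x,y,z)\mapsto(-x-\frac z2,\,y+\frac12,\,-z)$ is affine with $c=\frac12$.

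\item \emph{Flat metrics of type} (d) with $n\neq0$ have a non compact isometry group even when $\LL\notin\Lambda\Q$, by Corollary \ref{cases}.

\item \emph{Cases} (3) \emph{and} (6). In (3) the generator depends on the least period of $\mu$. Case (6) requires $n=0$, since for $n\neq0$ these metrics belong to (9).

\item \emph{For Diophantine $\theta$} one cannot in general make $\int_0^1\mu\,\dd y$ constant as well as $L$ and $\nu$. Indeed, when $L$ is constant, $\dd y$ and $\dd z$ span the closed forms on $\Mb$ that are constant on the unit field of $\ker\alpha$. So $(y,z)$ is unique up to an affine change. By \eqref{ricci}, $\Ric=-(V^2\mu/2L^2)\,\zeta^2$. The extra normalization would force the Fourier coefficients of $V^2\mu$ to vanish along a rational line. This fails if all Fourier coefficients of $\mu$ are nonzero.
\end{enumerate}
\end{rem}

\end{document}
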